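# An elementary proof of Kalmár's theorem on simple fold maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmár proved that oriented simple fold maps of $(n+1)$-manifolds into an $n$-manifold $N$ are classified up to cobordism by co-oriented immersed hypersurfaces in $N$ with a double cover. We prove this for every $N$ using only the Morse lemma, flows and polar coordinates. Two maps with the same hypersurface and double cover agree near their figure-eight fibres, and one explicit cobordism, a cut at a moving level, removes everything else.

## 1. The theorem and what is new

All manifolds and maps are smooth, and $I=[0,1]$. Fix a manifold $N$ without boundary, of dimension $n\ge1$. It need not be compact or orientable.

A map $f\colon Q^{n+1}\to N$ is a *fold map* if near each singular point it has, in suitable coordinates, one of the forms
$$(u,x,y)\mapsto(u,x^2+y^2)\quad\text{(definite)},\qquad (u,x,y)\mapsto(u,xy)\quad\text{(indefinite)}.$$
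Call a connected component of a fibre a *leaf*. The map is *simple* if each leaf contains at most one singular point. It is *oriented* if the line field $\ker df$ is oriented over the regular set.

A *cobordism* is an oriented simple fold map of a compact manifold to $N\times I$ which is a product near the two ends. The cobordism classes of oriented simple fold maps of closed manifolds into $N$ form a semigroup $\mathrm{Cob}_s(N)$ under disjoint union.

A *datum* $(M,i,\widetilde M)$ consists of a closed $(n-1)$-manifold $M$, a co-oriented immersion $i\colon M\to N$, and a double cover $\widetilde M\to M$. Cobordisms of data are the same objects in $N\times I$, again products near the ends. Write $\mathrm{Imm}(N)$ for the semigroup of cobordism classes. Since $\mathbb RP^\infty$ classifies double covers, this is the group $\mathrm{Imm}_N^{\varepsilon^1_{\mathbb RP^\infty}}(n-1,1)$ of [K1].

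### The datum of a map

Let $f$ be an oriented simple fold map of a closed manifold, and let $S$ be its manifold of indefinite points. The leaf through $p\in S$ is a compact connected graph with one vertex, of valence four. So it is a figure eight, made of two *loops*.

Take a chart at $p$ in which $f=(u,xy)$. Its regular set is connected, so, after interchanging $x$ and $y$ if necessary, the leaves are oriented by $x\partial_x-y\partial_y$. Each loop therefore leaves $p$ along the $x$-axis and returns along the $y$-axis. After changing the signs of $y$ and of the last target coordinate if necessary, we have:

> (∗) One loop joins the two positive half-axes, and the other joins the two negative half-axes.

A compact regular arc of a leaf moves continuously with its initial point, being a trajectory of a vector field. Hence the loops vary continuously with $p$, and (∗) holds in the same chart at all nearby points of $S$. The loops thus form a double cover $\widetilde S\to S$. The immersion $f|_S$ is co-oriented towards $xy>0$, the side on which the figure eight splits into two circles. Put
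$$D(f)=(S,\ f|_S,\ \widetilde S).$$

Applied to a cobordism of maps, this construction gives a cobordism of data. So $\mathcal I[f]=[D(f)]$ defines a homomorphism. It is Kalmár's invariant: his structure group $\mathbb Z_2$ acts by $(x,y)\mapsto(-x,-y)$, which interchanges the loops.

**Theorem** (Kalmár [K1, Theorem 2.1]). *The homomorphism $\mathcal I\colon \mathrm{Cob}_s(N)\to\mathrm{Imm}(N)$ is an isomorphism. In particular, $\mathrm{Cob}_s(N)$ is a group.*

### The earlier proof

The only proof I know is Kalmár's. Numbering and comparisons here refer to the arXiv version of [K1]. That proof works with maps in general position and has four steps.

1. A construction imported from [K2, Proposition 3.4] replaces the map by a family of Morse functions on $S^2$.
2. Following Szűcs, the family near the figure eights is shown to be a locally trivial bundle of maps. Its structure group is an infinite-dimensional group of right-left automorphisms [K1, Theorem 6.1].
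3. This group is reduced to $\mathbb Z_2$ [K1, Theorem 6.2], using the theory of maximal compact symmetry groups of singularities due to Jänich [J] and Wall [Wa].
4. The process is repeated for cobordisms, relative to their ends.

Theorems 6.1 and 6.2 are stated without proof in [K1]. Arguments for more general versions are outlined in [K3, §5].

### The present proof

Only the proof is new. It deduces the theorem from a statement about maps of closed manifolds, so no cobordism has to be put in a normal form.

**Proposition.** *Two oriented simple fold maps of closed manifolds with isomorphic data are cobordant.*

Step 1 is replaced by the single cobordism (3) below. Steps 2 and 3 are replaced by the Morse lemma and the reparametrisation (2) of an interval. Step 4 disappears. We use no automorphism groups of germs, no stability theory, no general position, and no result of [K1], [K2] or [K3].

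Several ideas are borrowed. The sphere models, and the aim of discarding everything far from the figure eights, are Kalmár's [K1]. So is the separate treatment of the saddles and the arcs between them [K3, §5]. The square-root proof of the Morse lemma is that of Palais [P]. Collapsing boundary circles is Lerman's cut [L1, L2], and our opening of the definite folds is the inverse operation, studied by Karshon [Kar]. We prove what we need of each.

## 2. The Proposition implies the Theorem

A co-oriented immersion $i\colon M\to N$ of a compact hypersurface has a *thickening*: an immersion $e\colon M\times\mathbb R\to N$ with $e(p,0)=i(p)$, whose second variable increases in the positive normal direction. To get one, use the normal exponential map and compress $\mathbb R$ into a short interval. A thickening is a local diffeomorphism.

On the unit sphere $S^2\subset\mathbb R^3$ consider
$$h(x,y,z)=x^2+z-1=\tfrac14-y^2-(z-\tfrac12)^2 .$$
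This Morse function has a minimum at the south pole, maxima at $(\pm\sqrt3/2,0,1/2)$, and a saddle at the north pole. Its zero level is a figure eight with loops $x\ge0$ and $x\le0$, and its small positive levels consist of two circles. Orient the levels as boundaries of sublevel sets. The half-turn about the $z$-axis preserves $h$ and these orientations, and interchanges the loops.

Given a datum and a thickening $e$, define the *model*
$$m\colon\widetilde M\times_{\mathbb Z_2}S^2\to N,\qquad m[\ell,w]=e(p,h(w)),$$
where $\ell\in\widetilde M$ lies over $p$, and $\mathbb Z_2$ acts on $S^2$ by the half-turn. Since $e$ is a local diffeomorphism, $m$ is a fold map whose leaves are the components of the levels of $h$ in the individual spheres. So $m$ is oriented and simple, and $D(m)$ is the given datum. Hence $\mathcal I$ is surjective.

Suppose that $D(f_0)$ and $D(f_1)$ are cobordant. Thicken the cobordism using a product metric on $N\times I$, and apply the same formula. This gives a cobordism between models $m_0,m_1$ of the two data. By the Proposition,
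$$f_0\sim m_0\sim m_1\sim f_1 .$$
Hence $\mathcal I$ is injective.

Finally, $\mathrm{Imm}(N)$ is a group. Take an embedded arc $\gamma\subset\mathbb R\times[0,1)$ with both ends on $\mathbb R\times0$, vertical near its ends. The restriction of $e\times\mathrm{id}$ to $M\times\gamma$, with the cover $\widetilde M\times\gamma$, is a null-cobordism of two parallel copies of the datum with opposite co-orientations. ∎

## 3. Maps with the same datum agree near their figure eights

Let $f\colon Q\to N$ be an oriented simple fold map of a closed manifold. Let $\Sigma$ be its definite or its indefinite singular set, and let $E=\ker df|_\Sigma$, a plane bundle. The definite set is co-oriented towards the side containing the local image of $f$. So in both cases we can choose a thickening $e$ of $f|_\Sigma$.

**Lemma 1** (Morse lemma). *A neighbourhood of $\Sigma$ in $Q$ can be identified with a neighbourhood of the zero section of $E$ so that*
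$$f(v)=e(p,H(v))\qquad(v\in E_p),$$
*where $H$ is a nondegenerate quadratic form on $E$.*

*Proof.* As $e$ is a local diffeomorphism, $f$ lifts near $\Sigma$ to a map $(\pi,g)$ into $\Sigma\times\mathbb R$ with $(\pi,g)(p)=(p,0)$ for $p\in\Sigma$. The retraction $\pi$ is a submersion near $\Sigma$, and its fibre at $p$ is tangent to $E_p$. Using the exponential maps of these fibres, identify $\pi$ with the projection of $E$.

The fold condition says that $g$ has a nondegenerate critical point at the origin of each $E_p$. Choose a metric on $E$. Taylor's formula in the fibres gives
$$g(v)=\langle A(v)v,v\rangle,\qquad A(v)=\int_0^1(1-t)\,D^2g(tv)\,dt,$$
with $A(v)$ symmetric and $A_0=A(0_p)$ invertible. Put $H(v)=\langle A_0v,v\rangle$. For small $v$, define $R(v)=(A_0^{-1}A(v))^{1/2}$ by the binomial series. Then $R^TA_0=A_0R$, so $R^TA_0R=A$ and $g(v)=H(R(v)v)$. The required change of coordinates is $v\mapsto R(v)v$. ∎

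For the rest of the paper fix a smooth function $\beta\colon I\to I$ that is $0$ near $0$, is $1$ near $1$, and has $\beta'>0$ wherever $0<\beta<1$.

**Lemma 2.** *Let $f_j\colon Q_j\to N$ $(j=0,1)$ be oriented simple fold maps of closed manifolds with the same datum $(S,i,\widetilde S)$.*

(a) *There are open sets $U_j\subset Q_j$, which are unions of leaves and contain $S$ but no definite points, and a diffeomorphism $\varphi\colon U_0\to U_1$ that satisfies $f_1\varphi=f_0$ and preserves the orientations of the leaves.*

(b) *There is a smooth compactly supported function $b\colon U_0\to[0,2]$ that is constant on leaves, equals $2$ on $S$, and has $1$ as a regular value.*

*Proof.* Apply Lemma 1 to both maps along $S$, with the same thickening $e$.

*The saddles.* A loop $\ell$ at $p$ leaves along one null ray of $H$ and returns along another. By the choice of co-orientation, $H>0$ between these rays. Take the unit vector $v_1$ on the first ray, and the vector $v_2$ on the second with $H(v_1+v_2)=1$. Then $H(xv_1+yv_2)=xy$, and the other loop gives the frame $(-v_1,-v_2)$.

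Hence $Q_0$ and $Q_1$ both contain a neighbourhood $V$ of the zero section of $\widetilde S\times_{\pm1}\mathbb R^2$, on which
$$f_j[\ell,x,y]=e(p,xy).\tag{1}$$
The leaves in $V$ are oriented by $x\partial_x-y\partial_y$. The loop $\ell$ leaves along $[\ell,x,0]$, $x>0$, and returns along $[\ell,0,y]$, $y>0$.

Remove from every loop its two end segments, of a fixed small coordinate length. The remaining closed arcs vary continuously with $\ell$, so their union is a compact set disjoint from $S$. A sufficiently small box $B=\{|x|,|y|\le a\}\subset V$ misses this set in both $Q_0$ and $Q_1$. Each loop then meets $B$ only in its two end segments. Rescaling $x$, $y$ and the second variable of $e$, assume $a=1$.

*The arcs.* On the regular set of $f_j$, choose a vector field positively tangent to the leaves and equal to $x\partial_x-y\partial_y$ near $B$. Its trajectory from $[\ell,1,0]$ first returns to $B$ at $[\ell,0,1]$, and it is transverse to the faces of $B$ at both ends.

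Since $\widetilde S$ is compact, there is $\varepsilon\in(0,1)$ such that, for $|s|<\varepsilon$, the trajectory from $[\ell,1,s]$ first returns to $B$ near $[\ell,0,1]$, after a time $T_j(\ell,s)>0$ depending smoothly on $(\ell,s)$. The map $f_j$ is constant on trajectories and $e$ is locally injective. So by (1) the point of return is $[\ell,s,1]$, for both $j=0$ and $j=1$.

These first-return arcs are pairwise disjoint, and $(\ell,s,\text{time})$ are coordinates on their union. Let $U_j$ be the union of the arcs and $B\cap\{|xy|<\varepsilon\}$. It is open, is a union of leaves, and contains no definite points.

*Matching the arcs.* The map
$$\lambda_j(t)=t+T_{1-j}\,\beta(t/T_j)\tag{2}$$
is a diffeomorphism $[0,T_j]\to[0,T_0+T_1]$, depending smoothly on $(\ell,s)$. Let $\varphi$ be the identity in $B$, and let it map each arc of $U_0$ to the corresponding arc of $U_1$ by $\lambda_1^{-1}\lambda_0$.

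Near the start of an arc, $\varphi$ preserves the time since leaving $B$. Near the end, it preserves the time until reaching $B$. The two vector fields agree near $B$, so in both places $\varphi$ is the identity of $V$. Thus $\varphi$ is a diffeomorphism, and it has the properties in (a).

The function $s$, equal to $xy$ in $B$ and constant on each arc, is a smooth proper map $U_0\to(-\varepsilon,\varepsilon)$ whose critical set is $S$. For (b), take $b=\chi(s)$, where $\chi\colon(-\varepsilon,\varepsilon)\to[0,2]$ is a compactly supported bump function with $\chi(0)=2$ and with $1$ as a regular value. ∎

## 4. Cutting away the rest

**Lemma 3** (cutting). *Let $G\colon Y\to P$ be an oriented simple fold map of a Riemannian manifold, not necessarily compact. Let $\mu\colon Y\to\mathbb R$ be smooth and constant on leaves, with $\{\mu\ge0\}$ compact. Suppose that $\mu^{-1}(0)$ contains no singular point of $G$ and no critical point of $\mu$.*

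*Form $Y_\mu$ from $\{\mu\ge0\}$ by collapsing each leaf in $\mu^{-1}(0)$ to a point. Then $Y_\mu$ is naturally a compact smooth manifold, and $G$ induces an oriented simple fold map $G_\mu\colon Y_\mu\to P$.*

*Proof.* A leaf in $\mu^{-1}(0)$ is compact and regular, so it is a circle. Together with a tubular retraction onto this circle, $G$ identifies a neighbourhood of it with $\Delta\times S^1$, where $\Delta$ is a small open disc in $P$. There $\mu$ is a function on $\Delta$, and we may complete it to coordinates $(u,\mu)$. Let $\theta$ be oriented arc length along the circles, measured from a section and scaled to have period $2\pi$.

Two such coordinate systems are related by
$$u'=a(u,\mu),\qquad\theta'=\theta+c(u,\mu).$$
On the compact Hausdorff space $Y_\mu$, use $(u,z)$ with $z=\sqrt\mu\,\exp(\mathrm i\theta)$ as a chart. The transition maps
$$(u,z)\mapsto\bigl(a(u,|z|^2),\ z\exp(\mathrm i\,c(u,|z|^2))\bigr)$$
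are smooth, and these charts are compatible with the smooth structure of $\{\mu>0\}$.

In such a chart $G_\mu(u,z)=(u,|z|^2)$. So each collapsed circle is a definite fold point and is a leaf by itself. The leaves in $\{\mu>0\}$ are unchanged and keep their orientations. ∎

The construction depends only on $G$, $\mu$ and the metric near $\{\mu\ge0\}$. It applies equally to a map to $N\times I$ when these are products near the ends, and the result is then a product near the ends.

**Proof of the Proposition.** Let $f_0,f_1$ have the same datum. Identify $U_0$ with $U_1$ by Lemma 2, and extend $b$ by zero to each $Q_j$.

*Open the definite folds.* By Lemma 1 and a rescaling, the definite set of $f_j$ has a tubular neighbourhood $\{|v|<1\}$ in a Euclidean plane bundle, on which $f_j(v)=e_j(p,|v|^2)$. Choose it with closure disjoint from $\operatorname{supp}b$.

Write $v=\sqrt r\,w$ with $|w|=1$, and replace the tube by
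$$C_j=\{(w,r):\ |w|=1,\ -1<r<1\},$$
whose part $r>0$ is the tube minus its zero section. Call the resulting manifold $\widehat Q_j$. Extend $f_j$ over $C_j$ by $\hat f_j(w,r)=e_j(p,r)$, and extend the orientations of the circles. Then $\hat f_j$ is an oriented simple fold map with singular set $S$.

Choose metrics on $\widehat Q_0$ and $\widehat Q_1$ that agree near $\operatorname{supp}b$, and for which arc length on the circles of $C_j$ with $r\le\frac13$ is the angle of $w$.

*Choose a height function.* Let $\kappa\colon(-1,1)\to(-1,1]$ be smooth and nondecreasing, with $\kappa(r)=r$ for $r\le\frac13$ and $\kappa(r)=1$ for $r\ge\frac23$. Define
$$\rho_j=\kappa(r)\ \text{ on }C_j,\qquad \rho_j=1+b\ \text{ on }\widehat Q_j\setminus C_j .$$
This function is smooth, is constant on leaves, and equals $3$ on $S$. The values $0$ and $2$ are regular, and $\{\rho_j\ge0\}$ is compact.

*Cut at a level moving from $0$ to $2$.* Give $\widehat Q_j\times I$ the product metric, and apply Lemma 3 to
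$$G=\hat f_j\times\mathrm{id}_I,\qquad \mu(q,t)=\rho_j(q)-2\beta(t).\tag{3}$$
The hypotheses hold. The set $\{\mu\ge0\}$ is compact, and $\mu\ge1$ on the singular set $S\times I$. At a zero of $\mu$, either $0<\beta(t)<1$ and $\partial_t\mu\ne0$, or $\rho_j(q)\in\{0,2\}$ and $d\rho_j\ne0$. So $G_\mu$ is a cobordism between its two ends.

At $t=0$ we collapse the circles $r=0$. The coordinate $z=\sqrt r\,\exp(\mathrm i\theta)$ of Lemma 3 is the original coordinate $v$, written in an orthonormal frame. So this end is $f_j$.

At $t=1$ we collapse the boundary circles of
$$\{\rho_j\ge2\}=\{b\ge1\}\subset U_0=U_1 .$$
Near this set the maps, the orientations, the metrics and the functions $\rho_j$ are the same for $j=0$ and $j=1$. So this end does not depend on $j$.

Thus $f_0$ and $f_1$ are cobordant to the same map. This proves the Proposition, and with it the Theorem. ∎

## 5. Remarks

**Stable homotopy.** By Wells [We], the cobordism group of immersions into $\mathbb R^n$ with normal bundle induced from $\xi$ is the $n$th stable homotopy group of the Thom space of $\xi$. Here that space is $S^1\wedge\mathbb RP^\infty_+$. So, as in [K1],
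$$\mathrm{Cob}_s(\mathbb R^n)\cong\pi^s_{n-1}\oplus\pi^s_{n-1}(\mathbb RP^\infty).$$

**General position.** In [K1] maps are perturbed so that the singular set is immersed with normal crossings. This convention does not change $\mathrm{Cob}_s(N)$. Fold maps of a compact manifold form an open set, in which those with normal crossings are dense [GG, Chapter III]. The other two conditions also survive small perturbations:

- An orientation of the leaves is the same as an orientation of $TQ\oplus f^*TN$, because the singular set has codimension two.
- Suppose that $f_k\to f$ with $f$ simple, and that $p_k\ne q_k$ are singular points on one leaf of $f_k$. Along a subsequence these leaves converge to a connected subset of a fibre of $f$, so $p_k$ and $q_k$ converge to the same singular point. This is impossible, since near that point $f_k$ is injective on its singular set for large $k$.

A small homotopy is therefore a cobordism, and cobordisms can be perturbed in the same way relative to their ends.

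**The models need not be products.** Proposition 2.6 of the arXiv version of [K1] also asserts that the sphere bundle is trivial. Take an immersion of the parallelisable manifold $\mathbb RP^3$ in $\mathbb R^4$, with double cover $S^3$. The model is the sphere bundle of $L\oplus L\oplus\mathbb R$, where $L$ is the tautological line bundle. Its class $w_2=w_1(L)^2$ is nonzero, so it is not trivial. The Theorem is unaffected, since triviality is never needed.
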